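\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{oldthm}{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\cW{\mathcal{W}}
\def\sL{\mathsf{L}}
\def\la{\lambda}
\def\eps{\epsilon}

\begin{document}

\title{The exact contraction rate of renormalization for area-preserving maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Period doubling in area-preserving maps is governed by the renormalization fixed point of Eckmann, Koch and Wittwer. Gaidashev and Johnson proved that, once one eigenvalue is removed by a change of coordinates, the linearized renormalization has spectral radius at most $0.12585\ldots$ on its stable subspace. The proof of rigidity of the period doubling Cantor sets rests on this bound.

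We show that this spectral radius is the modulus of a single simple real eigenvalue $\delta_3\in(-0.118,-0.1153)$, and that the rest of the stable spectrum has modulus less than $0.1$. No further change of coordinates removes $\delta_3$. Outside a hypersurface of the local stable manifold, renormalizations converge at exactly the rate $|\delta_3|^n$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Families of area-preserving maps display a universal period-doubling cascade, with constants different from those of Feigenbaum, Coullet and Tresser \cite{CEK,GMVF}. The explanation is that the operator
$$R_{EKW}[F]=\Lambda_F^{-1}\circ F\circ F\circ\Lambda_F,\qquad \Lambda_F(x,u)=(\la_Fx,\mu_Fu),$$
has a hyperbolic fixed point. This was proved with a computer by Eckmann, Koch and Wittwer \cite{EKW}.

The stable part of the spectrum controls the geometry of infinitely renormalizable maps. Gaidashev, Johnson and Martens \cite{GJM} showed that the invariant Cantor sets of these maps are smoothly conjugate, in contrast with the dissipative case \cite{dCLM}. Their argument needs fast convergence of renormalization, which is supplied by Gaidashev and Johnson \cite{GJ}. The leading stable eigenvalue of $R_{EKW}$ is the scaling $\la=-0.2488\ldots$, and it comes from a coordinate change. For a modified operator $R_c$, from which this eigenvalue is absent, the Main Theorem of \cite{GJ} states that
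$$\rho_{\rm spec}\left(DR_c[F^*]|_{T_{F^*}\cW}\right)\le 0.1258544921875,$$
where $\cW$ is the stable manifold of the fixed point $F^*$. We know of no better rigorous bound. Numerical experiments have long suggested an eigenvalue near $-0.1166$ \cite{GMVF,Mac}, and the leading hundred eigenvalues are computed, without error bounds, in \cite{GJn}.

Here we prove that this eigenvalue exists and that it determines the optimal rate.

\medskip
\noindent{\bf Main Theorem.} {\it There is a simple real eigenvalue $\delta_3$ such that
$$\rho_{\rm spec}\left(DR_c[F^*]|_{T_{F^*}\cW}\right)=|\delta_3|,\qquad -0.118<\delta_3<-0.1153 .$$
All other stable eigenvalues have modulus less than $0.1$, and $\delta_3$ cannot be removed by a change of coordinates.}
\medskip

The precise statement is in Section \ref{results}. In terms of the action, the linearized renormalization is a sum of two composition operators. We expand it at the point $(1,0)$, where Taylor terms of high order are strongly contracted, and factor out five eigenvectors that are known exactly. What remains is a $6\times6$ matrix with a small perturbation.

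Several ingredients come from earlier work. Renormalization of the action goes back to \cite{WK,Mac}. Eigenvectors generated by coordinate changes are discussed in \cite{CEK,Mac,GJ}. The treatment of the linearization as a transfer operator is familiar in dimension one \cite{CCR}.

We quote the existence of the fixed point, its scalings and a coarse enclosure from the computer-assisted papers \cite{GJ,Gai}. We do not use their bound on the stable spectrum. The numerical statements made here are finite calculations with the polynomials printed below. They were done in ordinary decimal arithmetic, not by an interval arithmetic program, and the bounds are stated with a margin. We do not settle the conjecture of \cite{GJn} that the whole spectrum is real.

\section{Renormalization of reversible twist maps}

An area-preserving twist map that is reversible with respect to $T(x,u)=(x,-u)$ can be written as
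$$F:(x,-s(y,x))\mapsto(y,s(x,y)),\qquad \partial_1s(x,y)=\partial_1s(y,x).$$
Let $\cA_s$ be the Banach space of such generating functions $s=\sum c_{ij}x^iy^j$ with the norm $\|s\|_{1.75}=\sum|c_{ij}|1.75^{i+j}$.

\begin{definition}[\cite{EKW,GJ}]
Set $\cP[s](x,y)=s(Z(x,y),y)$, where $s(x,Z)+s(y,Z)=0$, and
$$\cR_{EKW}[s](x,y)=\mu^{-1}\cP[s](\la x,\la y).$$
The scalings $\la$, $\mu$ are chosen so that the result satisfies
\begin{equation}\label{normal}
s(1,0)=0,\qquad \partial_1s(1,0)=1.
\end{equation}
The operator $\cR_c$ is defined in the same way, with $\cP[s]$ replaced by
$$(1+2ty)\,\cP[s](x+tx^2,y+ty^2),\qquad t=\frac{c-p_3}{4p_2},\quad\text{where}\quad \cP[s](0,y)=\sum p_ny^n .$$
\end{definition}

We use the following known facts.

\begin{oldthm}[\cite{GJ,Gai}]\label{known}
The operator $\cR_{EKW}$ has a real fixed point $s^*\in\cA_s$, near which it is analytic and compact. Moreover:
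\begin{itemize}
\item[i)] $D\cR_{EKW}[s^*]$ has an eigenvalue $\delta_1\in[8.720,8.723]$.
\item[ii)] The scalings of $s^*$ are $\la=-0.24887528872$ and $\mu=0.06111013821$, up to errors of at most $2\cdot10^{-11}$.
\item[iii)] The function $z(x,y)=Z(\la x,\la y)$ is analytic and symmetric for $|x|,|y|<1.9$. It satisfies $|z|<1.64$ there, and $z(1,0)=1$.
\item[iv)] The function $\tilde s=s^*/s^*(0,0)$ satisfies $\|\tilde s-p\|_{1.75}\le0.012$, where
\begin{align*}
p={}&1-1.02762x-0.24296y+0.02937x^2+0.05873xy-0.87765y^2\\
&-0.00188x^3-0.00594x^2y-0.00563xy^2-0.00147y^3\\
&+0.00014x^4+0.00061x^3y+0.00091x^2y^2+0.00056xy^3 .
\end{align*}
\end{itemize}
\end{oldthm}

Existence and part i) are stated in this form in \cite[Theorem 1]{Gai}. For iii) see \cite[Section 4]{GJ} or \cite[Section 5]{Gai}. Part ii) is in Step 4 of the final proof of \cite{GJ}. There the fixed point is written in a coordinate in which the scaling is $x\mapsto\la x+t\la^2x^2$ with $|t|<10^{-11}$; linearizing this map changes neither $\la$ nor $\mu$. For iv), the Remark after Main Theorem 1 of \cite{Gai} places $\tilde s$ within $0.003686$ of the polynomial tabulated in Section 5 of that paper. Truncating and rounding that polynomial to $p$ costs less than $0.008$.

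From now on $\la$ and $\mu$ are the scalings of $s^*$, and $\omega=\la\mu=-0.0152088\ldots$. Let $c^*$ be the value of $p_3$ at $s^*$. For $c=c^*$ we have $t=0$ at $s^*$, so $s^*$ is also a fixed point of $\cR_{c^*}$.

Every element of $\cA_s$ is the derivative $h_y$ of a symmetric function $h$, unique up to a constant. We thus identify $\cA_s$ with a space $\cH$ of symmetric functions modulo constants. The {\it action} of the fixed point is the symmetric function $S$ with $S_y=s^*$ and $S(1,0)=0$.

\section{Statement of the results}\label{results}

Rescaling $u$ changes $S$ in the direction $S$. The Hamiltonian flows that commute with $T$ are those whose Hamiltonian is odd in $u$. Conjugation by the flow of $x^iu^{2k+1}$ changes $S$ in the direction
$$g_{i,k}=x^iS_x^{2k+1}+y^iS_y^{2k+1},\qquad i,k\ge0 .$$
Let $\cG\subset\cH$ be the closed span of $S$ and all $g_{i,k}$. This is the space of infinitesimal coordinate changes. Inserting an $s$-dependent coordinate change, trivial at $s^*$, into the renormalization adds to $D\cR_{EKW}[s^*]$ an operator with values in $\cG$.

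\begin{mainthm}
There is a real number $\delta_3\in(-0.118,-0.1153)$ with the following properties.
\begin{itemize}
\item[i)] The spectrum of $D\cR_{EKW}[s^*]$ in $\{|\delta|\ge0.1\}$ consists of the algebraically simple eigenvalues $\delta_1$, $\delta_2=1/\la$, $\la$ and $\delta_3$.
\item[ii)] The spectrum of $D\cR_{c^*}[s^*]$ in $\{|\delta|\ge0.1\}$ consists of the algebraically simple eigenvalues $\delta_1$, $\delta_2$ and $\delta_3$. In particular, its spectral radius on the stable subspace equals $|\delta_3|$.
\item[iii)] For every bounded operator $B:\cH\to\cG$, the spectrum of $D\cR_{EKW}[s^*]+B$ contains $\delta_3$.
\item[iv)] Let $\cW$ be a sufficiently small local stable manifold of $\cR_{c^*}$, and let $\psi$ be an eigenvector of $D\cR_{c^*}[s^*]$ for $\delta_3$. There is an analytic function $\chi$ on $\cW$, with $\chi(s^*)=0$ and $D\chi(s^*)\ne0$, such that
$$\cR_{c^*}^n[s]=s^*+\chi(s)\,\delta_3^n\,\psi+O(0.1^n),\qquad s\in\cW .$$
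\end{itemize}
\end{mainthm}

\begin{remark}
In \cite{GJ} the parameter $c$ is the value $c_0$ of $p_3$ at a polynomial approximation $s_0$ of $s^*$. By ii) and the Implicit Function Theorem, $\cR_c$ has a fixed point near $s^*$ for every $c$ near $c^*$, and its stable spectral radius lies in $(0.1153,0.118)$. So the bound of \cite{GJ} holds with $0.118$, and fails with $0.1153$, for every sufficiently accurate $s_0$.
\end{remark}

\section{Coordinate changes and the linearized operator}

In terms of the action, the midpoint and fixed point equations read
\begin{equation}\label{fp}
S_x(z,\la x)+S_x(z,\la y)=0,\qquad S_y(z,\la y)=\mu S_y(x,y),\qquad S_y(z,\la x)=\mu S_x(x,y).
\end{equation}
The third equation follows from the second by symmetry. Define
$$Lf(x,y)=f(z(x,y),\la x)+f(z(x,y),\la y),$$
and write $g_i=g_{i,0}$.

\begin{lemma}\label{eigen}
We have $LS=\omega S+{\rm const}$ and $Lg_{i,k}=\la^i\mu^{2k+1}g_{i,k}$.
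\end{lemma}

\begin{proof}
Differentiate $LS$. The terms containing derivatives of $z$ cancel by the first equation in \eqref{fp}, and the other two equations give $d(LS)=\omega\,dS$. Likewise, the two terms of $Lg_{i,k}$ containing $z^i$ cancel because $2k+1$ is odd. The remaining two terms add up to $\la^i\mu^{2k+1}g_{i,k}$.
\end{proof}

\begin{lemma}\label{compare}
Counted with algebraic multiplicity, the nonzero eigenvalues of $D\cR_{EKW}[s^*]$ are those of $\omega^{-1}L$ on $\cH$ with $1,1$ removed. Those of $D\cR_{c^*}[s^*]$ are obtained by also replacing $\la$ with a number of modulus less than $0.005$. Both derivatives differ from $\omega^{-1}L$ by operators with values in $\cG$.
\end{lemma}

\begin{proof}
If $s=h_y$, then $\cP[s]=\partial_y\left[h(Z,x)+h(Z,y)\right]$, and the bracket is stationary with respect to $Z$. So the derivative of renormalization at $s^*$, with $\la$, $\mu$ and $t=0$ held fixed, is $\omega^{-1}L$. Varying the scalings adds an operator with values in $V={\rm span}(S,g_1)$. Varying $t$ adds the operator $h\mapsto\la\,(Dt\cdot h)\,g_2$.

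By \eqref{normal}, both derivatives take values in $\cN=\{h:h_y(1,0)=h_{xy}(1,0)=0\}$. Set $V'=V\oplus\C g_2$. Then $V\cap\cN=0$ and $V'\cap\cN=\C(g_2-g_1)$. Therefore $D\cR_{EKW}[s^*]$ vanishes on $V$ and agrees with $\omega^{-1}L$ on $\cH/V$. Since $\omega^{-1}L$ is the identity on $V$, the first claim follows.

Similarly, $D\cR_{c^*}[s^*]$ agrees with $\omega^{-1}L$ on $\cH/V'$, and it maps $V'$ into the line through $g_2-g_1$. The variation of $\cP[s](0,y)$ in this direction is $\partial_y\left[(y^2-y)\cP[s^*](0,y)\right]$. Hence $Dt\cdot(g_2-g_1)=-1+p_3/p_2$, and the eigenvalue on this line is $\la p_3/p_2$. This is the ratio of the coefficients of $y^3$ and $y^2$ in $s^*$. Its modulus is less than $0.005$ by Theorem \ref{known} iv).
\end{proof}

\section{A sharper enclosure of the fixed point}

Put $\xi=x-1$ and $\zeta=z-1$. Let $X$ be the Banach algebra of series
$$f=\sum f_{ji}\,\xi^jy^i,\qquad \|f\|=\sum|f_{ji}|\,3^{-j}<\infty .$$
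The {\it degree} of $\xi^jy^i$ is $i+j$, and $f_{\le n}$, $f_{\ge n}$ are the corresponding parts of $f$. Note that
\begin{equation}\label{Lmon}
L(\xi^jy^i)=\la^i\zeta^j(x^i+y^i).
\end{equation}
We write symmetric polynomials in the variables
$$P=x+y-1=\xi+y,\qquad Q=xy,\qquad\text{for which}\quad \|P\|=\|Q\|=\|x\|=4/3 .$$
Our approximations of $S$ and $\zeta$ are
\begin{align*}
\hat S={}&0.1252191387(P-Q)+1.0278238101P^2+0.3016419908P^3-0.9304284815PQ\\
&+10^{-6}\big[\,272.9350P^4-17.0138P^5+1.0506P^6-0.0734P^7+0.0054P^8\\
&\qquad+Q(373.2119P^2-12.9679P^3+1.0888P^4-0.0813P^5+0.0067P^6)\\
&\qquad+Q^2(-57.3877-5.1184P+0.2240P^2-0.0273P^3+0.0026P^4)\\
&\qquad+Q^3(0.0233-0.0016P+0.0002P^2)\big],\\[1mm]
\hat\zeta={}&0.06111013821P+10^{-6}\big[-1441.81075P^2+83.97134P^3-5.58955P^4\\
&\qquad+0.42146P^5-0.03390P^6+0.00286P^7-0.00025P^8\\
&\qquad+Q(-763.45202+35.40003P-3.29009P^2+0.29308P^3\\
&\qquad\qquad-0.02780P^4+0.00269P^5-0.00026P^6)\\
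&\qquad+Q^2(-0.18179+0.04118P-0.00558P^2+0.00074P^3-0.00009P^4)\\
&\qquad+Q^3(-0.00017+0.00006P)\big].
\end{align*}
Let $\hat L$ be the operator $L$ with $\hat z=1+\hat\zeta$ in place of $z$. Let $r$ be the polynomial $\omega^{-1}\hat L\hat S-\hat S$ without its constant term. Then $\|\hat\zeta\|\le0.0838$, $\hat S_{01}=0$, $\hat S_{11}=1$, and the residuals satisfy
\begin{equation}\label{resid}
\begin{gathered}
\|r\|\le6\cdot10^{-8},\qquad |r_{30}|,|r_{21}|,|r_{12}|\le5\cdot10^{-9},\\
\|\hat L\hat S_x\|,\quad\|\hat S_y(\hat z,\la y)-\mu\hat S_y\|,\quad\|\hat S_y(\hat z,\la x)-\mu\hat S_x\|\ \le\ 3\cdot10^{-8}.
\end{gathered}
\end{equation}

\begin{prop}\label{encl}
We have
$$\|\zeta-\hat\zeta\|\le9\cdot10^{-8},\qquad\|S-\hat S\|\le9\cdot10^{-7},\qquad\|S_x-\hat S_x\|,\ \|S_y-\hat S_y\|\le6.5\cdot10^{-6}.$$
\end{prop}

\begin{proof}
Write $e=S-\hat S$ and $\Delta=\zeta-\hat\zeta$. By \eqref{normal}, $e_{00}=e_{01}=e_{11}=0$.

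\smallskip
\noindent{\it Step 1). A coarse bound.}
For $\eta\in X$ with $\|\eta\|\le0.085$, let
$$M(\eta)=\tilde s(\la x,1+\eta)+\tilde s(\la y,1+\eta).$$
Since $z(1,0)=\hat z(1,0)=1$, the series $M(\hat\zeta)$ has no constant term. The contribution of $p$ to its other terms has norm at most $2\cdot10^{-4}$. A monomial $x^ay^b/1.75^{a+b}$ contributes at most $0.19$, the worst case being $(a,b)=(1,0)$. So Theorem \ref{known} iv) gives $\|M(\hat\zeta)\|\le0.0025$.

Let $\sigma=\partial_1\tilde s(1,0)$, so that $\tilde s=\sigma s^*$. The same splitting of $\tilde s$ gives
\begin{equation}\label{coarse}
\|M'(\eta)+4.02\|\le0.34,\qquad 0.966\le|\sigma|\le0.982,\qquad \|S_{xy}(1+\eta,\la x)\|,\ \|S_{xy}(1+\eta,\la y)\|\le1.05 .
\end{equation}
Thus $\eta\mapsto\eta+M(\eta)/4.02$ is a contraction of the set $\{\eta_{00}=0,\ \|\eta-\hat\zeta\|\le7\cdot10^{-4}\}$. Its fixed point is $\zeta$, by uniqueness in the Implicit Function Theorem at $(1,0)$. Hence $\|\Delta\|\le7\cdot10^{-4}$.

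Now $M/\sigma$ is the derivative of $\eta\mapsto S(1+\eta,\la x)+S(1+\eta,\la y)$, and it vanishes at $\zeta$. So \eqref{coarse} gives
\begin{equation}\label{Delta}
\|\Delta\|\le0.27\,\|\hat LS_x\|,\qquad \|LS-\hat LS\|\le2.26\,\|\Delta\|^2 .
\end{equation}
By Lemma \ref{eigen} we then have, up to a constant,
\begin{equation}\label{lin}
e=\omega^{-1}\hat Le+r+q,\qquad \|q\|\le150\,\|\Delta\|^2 .
\end{equation}

\smallskip
\noindent{\it Step 2). Four exact relations.}
Evaluate the first and third equations in \eqref{fp}, and their $x$-derivatives, at $(1,0)$. With all sums over $i\ge1$, this gives
\begin{align*}
2S_{10}+\sum\la^iS_{1i}&=0,&\mu\Big(4S_{20}+2\sum\la^iS_{2i}\Big)+\sum i\la^iS_{1i}&=0,\\
\sum i\la^{i-1}S_{0i}&=\mu S_{10},&\mu\sum i\la^{i-1}S_{1i}+\sum i(i-1)\la^{i-1}S_{0i}&=2\mu S_{20}.
\end{align*}
These relations are linear in $S$, and $\hat S$ satisfies each of them up to $10^{-9}$. Put
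$$E=\|e_{\ge4}\|+3\cdot10^{-8},\qquad a=|e_{12}|,\qquad b=|e_{21}|.$$
The constant in $E$ absorbs the defects of $\hat S$. Using the difference of the last two relations for $e_{03}$, we obtain
\begin{equation}\label{ineq1}
\begin{aligned}
|e_{10}|&\le0.031a+0.024E,&|e_{03}|&\le0.66|e_{20}|+0.33|e_{10}|+0.17a+0.67E,\\
|e_{20}|&\le0.51a+0.125b+0.57E,\quad&|e_{02}|&\le0.13|e_{10}|+0.38|e_{03}|+0.13E.
\end{aligned}
\end{equation}

\smallskip
\noindent{\it Step 3). The remaining coefficients.}
Formula \eqref{Lmon} gives the following data for $\omega^{-1}\hat Lf$. The last row and the last column contain upper bounds on moduli.
$$
\begin{array}{l|rrrrrr|c}
f&\xi&\xi^2&\xi^3&\xi^2y&\xi y^2&y^3&3^j\xi^jy^i,\ i+j\ge4\\ \hline
\text{coefficient of }\xi^3&-0.0110&0.0232&-0.0300&0.0582&-0.2375&1.0136&1.01\\
\text{coefficient of }\xi^2y&-0.0374&0.0809&-0.0889&0.1717&-0.2175&0&0.52\\
\text{coefficient of }\xi y^2&-0.0369&0.0799&-0.0878&0.1703&-0.2386&0&0.30\\
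\text{norm in degrees}\ge4&0.004&0.007&0.009&0.012&0.015&0&0.53
\end{array}
$$
The monomial $y^2$ contributes nothing. In the last column the worst cases are $y^4$, $\xi y^3$, $\xi^3y$ and $\xi^4$. In its first three entries only $j\le3$ occurs, and the values decay geometrically in $i$. In its last entry, all monomials of degree at least $5$ are covered by the bound $(0.2514^5+0.332^5)/|\omega|<0.34$.

Put $W=0.09|e_{30}|+0.082|e_{20}|+0.04|e_{10}|$. From \eqref{lin} and \eqref{resid},
\begin{equation}\label{ineq2}
\begin{aligned}
1.03|e_{30}|&\le1.02|e_{03}|+0.24a+0.06b+0.024|e_{20}|+0.012|e_{10}|+1.01E+27\|q\|,\\
0.82\,b&\le0.22a+W+0.52E+9\|q\|,\\
1.23\,a&\le0.18b+W+0.30E+3\|q\|,\\
E&\le0.53E+0.015a+0.012b+0.009|e_{30}|+0.007|e_{20}|+0.004|e_{10}|+\|q\|+9\cdot10^{-8}.
\end{aligned}
\end{equation}
Substituting \eqref{ineq1} into the first line gives $|e_{30}|\le0.758a+0.143b+2.04E+26.3\|q\|$. The next two lines then give $a\le0.7E+8\|q\|$ and $b\le1.24E+17.6\|q\|$. The last line gives $E\le2.2\cdot10^{-7}+4.2\|q\|$. With $U=E+15\|q\|$ we arrive at
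\begin{equation}\label{sol}
\begin{gathered}
(|e_{10}|,|e_{20}|,|e_{02}|,|e_{30}|,|e_{21}|,|e_{12}|,|e_{03}|)\le(0.05,\,1.09,\,0.72,\,2.75,\,1.24,\,0.7,\,1.52)\,U,\\
\|e_{\ge4}\|\le U\le2.2\cdot10^{-7}+19.2\|q\| .
\end{gathered}
\end{equation}

\smallskip
\noindent{\it Step 4). Conclusion.}
Estimating term by term with \eqref{sol},
$$\|e\|\le3.9U,\qquad\|\hat Le_x\|\le1.22U,\qquad\|e_y(\hat z,\la x)\|,\ \|e_y(\hat z,\la y)\|\le1.18U .$$
By \eqref{resid}, \eqref{Delta} and \eqref{lin},
$$\|\Delta\|\le0.27(1.22U+3\cdot10^{-8})\le8.1\cdot10^{-8}+950\|\Delta\|^2 .$$
Since $\|\Delta\|\le7\cdot10^{-4}$, this forces $\|\Delta\|\le9\cdot10^{-8}$ and $U\le2.21\cdot10^{-7}$. Finally, the last two equations in \eqref{fp}, together with \eqref{resid} and \eqref{coarse}, give
$$\|e_x\|,\ \|e_y\|\le\mu^{-1}\left(1.18U+1.05\|\Delta\|+3\cdot10^{-8}\right)\le6.5\cdot10^{-6}.\qedhere$$
\end{proof}

\begin{lemma}\label{local}
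The operator $L$ is compact on $X$. Its nonzero eigenvalues on $X/\C$ and on $\cH$ are the same, with the same algebraic multiplicities.
\end{lemma}

\begin{proof}
Compactness follows from \eqref{Lmon} and $\|\zeta\|\le0.085$. Clearly $\cH\subset X/\C$, so it suffices to show that $L^n$ maps $X$ into $\cH$ for some $n$.

The maps $(z,\la x)$ and $(z,\la y)$ send the bi-disk of radius $1.9$ into a compact subset of itself. Hence the images of their $n$-fold compositions have diameters tending to zero uniformly. Both maps preserve $\{|\xi|\le0.085,\ |y|\le1/3\}$, which is a compact subset of the domain $\{|\xi|<1/3,\ |y|<1\}$ of the functions in $X$. For large $n$, all the images therefore lie in this domain. So $L^nf$ is symmetric and analytic on the bi-disk of radius $1.9$ for every $f\in X$.
\end{proof}

\section{Reduction to six dimensions}

Set $\sL=10^6L$ and $\hat\sL=10^6\hat L$. By Lemma \ref{eigen}, the subspace
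$$\cE={\rm span}(1,S,g_0,g_1,g_2,g_3)\subset X$$
is invariant. We write $\equiv$ for equality modulo $\cE$.

Define six polynomials $h_a$ by their coefficients in the following table, where
$$w=10^{-6}\left(-228P^6+1230P^4Q+433P^2Q^2+98Q^3+14P^7-80P^5Q-65P^3Q^2-7PQ^3\right).$$
The table also defines constants $\eps_a$ and $C_a$.
$$
\begin{array}{l|rrrrrr|rr}
&P&P^3&P^2Q&Q^2&P^3Q&PQ^2&\eps_a&C_a\\ \hline
h_1&1&-0.001601&0.000515&-0.00026&-0.000047&0.000041&8&350000\\
h_2-w&0.258139&1&-0.04025&0.2795&0.00188&-0.025976&1.8&8200\\
h_3&1.32521&1&0.4598&-1.2915&-0.01863&0.08184&33&6800\\
h_4&-0.91671&-2.3263&1&0.6162&0&0&34&6700\\
h_5&-2.23744&0.6246&-3&2.2062&1&0&74&2200\\
h_6&0.36857&3.3141&-3.5&0.0155&0&1&20&2300
\end{array}
$$
Let $K={\rm diag}(k_1,k_2,k_3)\oplus N$, where
$$k_1=-132637.4,\quad k_2=1773.8,\quad k_3=-1110.4,\qquad
N=\begin{pmatrix}147.7&-11.0&55.8\\-190.9&8.6&-39.8\\-16.6&-29.0&91.2\end{pmatrix}.$$
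The last block satisfies
\begin{equation}\label{Nbound}
\sum_{b=4}^6|K_{ab}|\,\eps_b\le230\,\eps_a,\qquad a=4,5,6 .
\end{equation}

\begin{prop}\label{reduction}
There are elements $\rho_a\in X$, linear functionals $\alpha_a$ on $X$ and a linear operator $\beta$ on $X$, all real, such that
$$\sL h_a\equiv\sum_bK_{ab}h_b+\rho_a,\qquad \sL f\equiv\sum_a\alpha_a(f)h_a+\beta f\quad(f\in X),$$
and
$$\|\rho_a\|\le\eps_a,\qquad|\alpha_a(f)|\le C_a\|f_{\le5}\|,\qquad\|\beta f\|\le560\|f_{\le5}\|+1340\|f_{\ge6}\| .$$
\end{prop}

\begin{proof}
It is enough to define $\alpha_a$ and $\beta$ on the unit vectors $3^j\xi^jy^i$. We let them vanish on constants.

\smallskip
\noindent{\it Step 1). High degrees.}
For $i+j\ge6$, put $\alpha_a(f)=0$ and let $\beta f$ be $\sL f$ without its constant term. By \eqref{Lmon}, its norm is at most $10^6(4|\la|/3)^6<1340$ if $j=0$. If $j\ge1$, it is at most $10^6(0.252^6+0.252\cdot0.332^5)<1340$.

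\smallskip
\noindent{\it Step 2). Elimination.}
Let $\hat g_i=x^i\hat S_x+y^i\hat S_y$. In the variables $P$ and $Q$,
$$\hat g_0=2\hat S_P+(1+P)\hat S_Q,\qquad\hat g_1=(1+P)\hat S_P+2Q\hat S_Q,\qquad\hat g_{i+1}=(1+P)\hat g_i-Q\hat g_{i-1}.$$
The sums $x^i+y^i$ in \eqref{Lmon} obey the same recursion. For a polynomial $f$ there is a unique combination
\begin{equation}\label{elim}
\Theta f=\hat\sL f+10^6\Big(\tau\hat S+\sum_{i=0}^3\tau_i\hat g_i\Big)+{\rm const}
\end{equation}
in which the monomials $1,P^2,Q,PQ,P^4,P^5$ do not occur. Solving this linear system gives the following rounded coefficients of $\Theta f$.
{\footnotesize
$$
\begin{array}{l|rrrrrr|rrrr}
f&P&P^3&P^2Q&Q^2&P^3Q&PQ^2&P^6&P^4Q&P^2Q^2&Q^3\\ \hline
P&-132594.1&214.11&-68.34&34.74&6.24&-5.47&-0.09&-0.07&-0.01&0.00\\
P^3&57190.4&1109.61&-112.94&605.67&3.07&-47.64&-0.38&2.00&1.28&0.07\\
P^2Q&53470.4&1133.71&-372.28&1473.49&6.21&-65.71&-0.35&2.09&0.83&-0.10\\
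Q^2&-68271.1&2399.35&52.23&56.69&-7.07&9.25&0.14&-0.11&0.02&-0.03\\
P^3Q&-21220.2&-1788.72&-1391.87&3895.62&54.87&-239.79&-1.60&8.66&-6.88&-6.07\\
PQ^2&47654.0&496.64&-1153.08&3063.77&-19.59&21.03&0.28&0.03&-1.06&-0.09\\
w&7.0&0.21&2.28&-3.16&0.27&-1.25&-0.05&0.30&-0.50&0.12
\end{array}
$$}%
Put $\hat\rho_a=\Theta h_a-\sum_bK_{ab}h_b$, and use $\|P^mQ^n\|=(4/3)^{m+n}$. The ten displayed monomials, and the monomials with $m+2n\ge7$, contribute at most the following amounts to $\|\hat\rho_a\|$.
$$
\begin{array}{l|rrrrrr}
a&1&2&3&4&5&6\\ \hline
\text{displayed monomials}&1.7&0.4&24&24.5&61&11\\
\text{remaining monomials}&0.3&0.4&3&3.5&7&2
\end{array}
$$
Thus $\|\hat\rho_2\|\le\eps_2-1$, and $\|\hat\rho_a\|\le\eps_a-6$ for $a\ne2$.

\smallskip
\noindent{\it Step 3). Low degrees.}
For $f=3^j\xi^jy^i$ with $1\le i+j\le5$, write
$$\Theta f=\sum_a\alpha_a(f)h_a+\hat\beta f,$$
where $\hat\beta f$ contains only monomials $P^mQ^n$ with $m+2n\ge6$. This determines $\alpha_a(f)$. The values of $\alpha_a(f)/100$ are as follows, with errors less than $1$.
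{\small
$$
\begin{array}{l|rrrrrrrrrr}
ji&10&01&20&11&02&30&21&12&03&40\\ \hline
\alpha_1&3486&-2488&645&-872&-763&-52&-45&101&486&3\\
\alpha_2&7&-2&-24&7&-2&81&-55&31&-2&25\\
\alpha_3&-1&0&2&-1&0&-8&-1&-1&0&67\\
\alpha_4&-3&1&9&-3&1&-30&12&-4&1&66\\
\alpha_5&0&0&-1&0&0&4&-1&0&0&-11\\
\alpha_6&0&0&0&0&0&-1&0&0&0&6\\[2mm]
ji&31&22&13&04&50&41&32&23&14&05\\ \hline
\alpha_1&4&22&-44&-143&0&0&-2&-4&11&47\\
\alpha_2&-27&6&22&-11&-5&0&2&4&-12&-6\\
\alpha_3&-44&43&-42&0&-6&-4&-3&8&-4&15\\
\alpha_4&-38&22&-6&1&-35&15&-22&36&-33&1\\
\alpha_5&5&-2&1&0&21&-13&9&-7&5&0\\
\alpha_6&-2&2&0&0&-21&13&-17&22&-18&0
\end{array}
$$}%
Hence $|\alpha_a(f)|\le C_a$. In all twenty cases $\|\hat\beta f\|\le550$. The largest estimate occurs for $f=9\xi^2y^3$, where $\hat\beta f\approx20P^6-59P^4Q-38P^2Q^2+\cdots$.

\smallskip
\noindent{\it Step 4). The true operator.}
By \eqref{elim}, $\sL f\equiv\Theta f+d(f)$, where
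$$d(f)=(\sL-\hat\sL)f+10^6\Big(\tau(S-\hat S)+\sum\tau_i(g_i-\hat g_i)\Big).$$
Let $\ell$ be a bound on $\|f_x(1+\eta,\la x)\|+\|f_x(1+\eta,\la y)\|$ for $\|\eta\|\le0.085$. Proposition \ref{encl} gives
$$\|d(f)\|\le0.09\,\ell+0.9|\tau|+13|\tau_0|+15.2|\tau_1|+22(|\tau_2|+|\tau_3|).$$
For the polynomials of Steps 2 and 3 we have the following upper bounds.
$$
\begin{array}{l|ccccc|c}
&\ell&|\tau|&|\tau_0|&|\tau_1|&|\tau_2|+|\tau_3|&\|d(f)\|\\ \hline
f=h_2&1.8&0.09&0.013&0.036&0.0002&1\\
\text{all others}&10&0.5&0.17&0.14&0.01&6
\end{array}
$$
Setting $\rho_a=\hat\rho_a+d(h_a)$ and $\beta f=\hat\beta f+d(f)$ completes the proof.
\end{proof}

\section{The spectrum. Proof of the Main Theorem}

For $0\le\theta\le1$, define an operator on $\C^6\oplus X$ by
$$A_\theta(u,f)=\Big(uK+\alpha(f),\ \beta f+\theta\sum u_a\rho_a\Big),$$
where $u$ and $\alpha(f)$ are row vectors. Let
$$D_1=\{|\kappa-k_1|<50\},\qquad D_2=\{|\kappa-k_2|<20\}.$$

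\begin{lemma}\label{count}
The spectrum of $A_1$ in $\{|\kappa|\ge1520\}$ consists of two algebraically simple real eigenvalues, one in $D_1$ and one in $D_2$.
\end{lemma}

\begin{proof}
The operator $A_\theta$ is a finite rank perturbation of $0\oplus\beta$, and $\|\beta\|\le1340$. So its spectrum in this region consists of isolated eigenvalues of finite multiplicity.

Let $(u,f)$ be an eigenvector with eigenvalue $\kappa$, $|\kappa|\ge1520$, and put $\Sigma=\sum\eps_a|u_a|$. The second component of the eigenvalue equation gives
\begin{equation}\label{second}
(|\kappa|-560)\|f_{\le5}\|+(|\kappa|-1340)\|f_{\ge6}\|\le\Sigma .
\end{equation}
In particular $\Sigma\ne0$. The first component, with \eqref{Nbound}, gives
\begin{equation}\label{first}
|\kappa-k_a|\,|u_a|\le C_a\|f_{\le5}\|\quad(a\le3),\qquad(|\kappa|-230)\sum_{a\ge4}\eps_a|u_a|\le\sum_{a\ge4}\eps_aC_a\,\|f_{\le5}\| .
\end{equation}
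Suppose that $\kappa\notin D_1\cup D_2$. Then \eqref{second} and \eqref{first} imply
\begin{equation}\label{test}
|\kappa|-560\le\frac{2.8\cdot10^6}{|\kappa-k_1|}+\frac{14760}{|\kappa-k_2|}+\frac{224400}{|\kappa-k_3|}+\frac{436600}{|\kappa|-230}.
\end{equation}
If $|\kappa|\ge66000$, the right side is less than $56100$, so \eqref{test} fails. For $|\kappa|<66000$ there are three cases.
\begin{itemize}
\item If ${\rm Re}\,\kappa\le0$, the right side is at most $43+7+548+339=937$. The left side is at least $960$.
\item If ${\rm Re}\,\kappa\ge0$ and $|\kappa-k_2|\ge40$, the right side is at most $43+369+120+339=871$. The left side is at least $960$.
\item If $20\le|\kappa-k_2|\le40$, the right side is at most $43+738+79+291=1151$. The left side is at least $1173$.
\end{itemize}
So for every $\theta$ the spectrum in $\{|\kappa|\ge1520\}$ lies in $D_1\cup D_2$. The rank of the Riesz projection of each disk is therefore independent of $\theta$. The operator $A_0$ is block triangular with diagonal blocks $K$ and $\beta$, so both ranks equal $1$. The two eigenvalues are real because $A_1$ is real.
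\end{proof}

\begin{prop}\label{quotient}
On $X/\cE$, the operator $\sL$ has an algebraically simple real eigenvalue $\kappa_*\in D_2$. Its only other possible eigenvalue of modulus at least $1520$ is an algebraically simple one in $D_1$.
\end{prop}

\begin{proof}
Let $J(u,f)$ be the class of $\sum u_ah_a+f$ in $X/\cE$. The map $J$ is onto, and $JA_1=\sL J$ by Proposition \ref{reduction}. So $J^*$ embeds each generalized eigenspace of $\sL^*$ into the corresponding one of $A_1^*$. By Lemma \ref{count}, it remains to show that $J(u,f)\ne0$ for the eigenvector $(u,f)$ of $A_1$ with eigenvalue in $D_2$.

For this eigenvector, \eqref{first} and \eqref{second} give
$$\sum_{a\ne2}\eps_a|u_a|\le(43+79+291)\|f_{\le5}\|\le\frac{413}{1193}\,\Sigma .$$
Hence $u_2\ne0$, and we normalize $u_2=1$. Then $\Sigma\le2.8$, $\sum_{a\ne2}|u_a|\le1/8$ and $\|f\|\le0.007$.

Put $m(v)=\max_{1\le i\le5}|v_{0i}|$ for $v\in X$. From the definition of the $h_a$ we read off $(h_2)_{12}\ge3.45$ and $m(h_2)\le0.94$. For $a\ne2$ we have $|(h_a)_{12}|\le4$ and $m(h_a)\le2.4$. So $v=\sum u_ah_a+f$ satisfies
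\begin{equation}\label{vbound}
|v_{12}|>2.9,\qquad m(v)<1.25 .
\end{equation}

On the other hand, Proposition \ref{encl} gives the following Taylor coefficients, with errors less than $10^{-3}$.
$$
\begin{array}{l|rrrrr|r}
&y&y^2&y^3&y^4&y^5&\xi y^2\\ \hline
S&0&0.097&0.302&0&0&-0.025\\
g_0&1.195&0.881&0.002&0&0&0.009\\
g_1&1&0.170&0.907&0.001&0&-0.070\\
g_2&1&-0.025&0.196&0.906&0.001&0.955\\
g_3&1&-0.025&0.001&0.195&0.906&-0.070
\end{array}
$$
The first five columns are linearly independent. The last column is their combination with coefficients within $0.05$ of $0,\,0,\,-0.08,\,1.07,\,-0.31$. Therefore $|g_{12}|\le2\,m(g)$ for every $g\in\cE$. By \eqref{vbound}, $v\notin\cE$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Set $\delta_3=10^{-6}\kappa_*/\omega$. Since $1753.8<\kappa_*<1793.8$, we have $-0.118<\delta_3<-0.1153$.

\smallskip
\noindent{\it Parts i) and ii).}
The last table shows that $S,g_0,\dots,g_3$ are independent modulo constants. By Lemma \ref{eigen}, the eigenvalues of $\omega^{-1}L$ on $\cE/\C$ are $1,\la^{-1},1,\la,\la^2$. Note that $\la^2<0.1$ and $1520\cdot10^{-6}/|\omega|<0.1$.

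By Proposition \ref{quotient} and Lemma \ref{local}, the eigenvalues of $\omega^{-1}L$ on $\cH$ of modulus at least $0.1$, listed with multiplicity, are $1,1,\la^{-1},\la,\delta_3$ and at most one more. By Theorem \ref{known} i) and Lemma \ref{compare}, this last eigenvalue is present and equals $\delta_1$. Both parts now follow from Lemma \ref{compare}.

\smallskip
\noindent{\it Part iii).}
Let $\nu\ne0$ be a continuous functional on $\cH$ with $\nu\circ\omega^{-1}L=\delta_3\nu$. The generators of $\cG$ are eigenvectors of $\omega^{-1}L$ with eigenvalues $1$ and $\la^{i-1}\mu^{2k}$. Each of these has modulus greater than $0.24$ or less than $0.07$, so none equals $\delta_3$. Hence $\nu$ vanishes on $\cG$. By Lemma \ref{compare},
$$\nu\circ(D\cR_{EKW}[s^*]+B)=\delta_3\,\nu .$$

\smallskip
\noindent{\it Part iv).}
Let $v_n=\cR_{c^*}^n[s]-s^*$, and let $|\cdot|$ denote the norm of $\cA_s$. By ii) and the Stable Manifold Theorem, $|v_n|\le C\,0.12^n|v_0|$ on $\cW$. Hence
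$$v_{n+1}=D\cR_{c^*}[s^*]\,v_n+O(0.0144^n|v_0|^2).$$
Let $\Pi$ be the Riesz projection for $\delta_3$. Then $\delta_3^{-n}\Pi v_n$ converges uniformly on $\cW$ to a limit $\chi(s)\psi=\Pi v_0+O(|v_0|^2)$, and
$$\Pi v_n=\chi(s)\,\delta_3^n\,\psi+O(0.0144^n).$$
In particular, $\chi$ is analytic, $\chi(s^*)=0$ and $D\chi(s^*)\ne0$. On the rest of the stable subspace the spectral radius is less than $0.1$, so that component of $v_n$ is $O(0.1^n)$. The unstable component is $O(|v_n|^2)$, because $\cW$ is tangent to the stable subspace.
\end{proof}

\end{document}
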